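\documentclass[12pt]{article}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathbb J}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\bf Blowing up generalized K\"ahler 4-manifolds\\ with pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cavalcanti and Gualtieri that a generalized K\"ahler 4-manifold may be blown up at a nondegenerate complex point, leaving the structure unchanged away from the exceptional divisor. The proof works directly with the two pure spinors. Commutation then follows from Cartan's formula, and positivity from the nondegeneracy of a single 2-form.
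\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Consider a 4-manifold $M$ with a generalized K\"ahler structure $(\JJ_+,\JJ_-)$ of even type. Each $\JJ_\pm$ is described locally by an even complex differential form $\rho_\pm$, and the complex points of $\JJ_+$ are the zeros of the degree-zero part of $\rho_+$. At a nondegenerate zero $p$, Cavalcanti and Gualtieri defined a generalized complex blow-up $\pi:(\til M,\til\JJ_+)\to(M,\JJ_+)$ in~\cite{CG09}. In~\cite{CG11} they proved that $\til M$ carries a generalized K\"ahler structure which agrees with the given one outside a tubular neighbourhood of $E=\pi^{-1}(p)$.

Their proof passes through bi-Hermitian geometry. A normal form for $\JJ_+$ and Malgrange's theorem on ideals of smooth functions are used to lift both complex structures to $\til M$. The resulting degenerate structure is composed with a second one, produced by a flow, and the metric is shown to be positive by an estimate in two small parameters. Van der Leer Dur\'an~\cite{vdLD} extended this method to degenerate points and to higher dimensions. He shortened the positivity argument to a first-order one, and checked the bi-Hermitian equations along the flow by a tensor calculation.

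The proof given here needs no lifting theorem and no bi-Hermitian geometry. The spinors $\rho_\pm$ lift to forms $\til\rho_\pm$ on $\til M$ by inspection, and the new structure is
\begin{equation}\label{ansatz}
  \rho_+^t=e^{iG_t}\til\rho_+,\qquad \rho_-^t=e^{-iG_t}\til\rho_- ,
\end{equation}
where $G_t$ is a closed real 2-form supported near $E$ and $t>0$ is small. Two observations make this easy to verify. First, in dimension four, commutation amounts to the vanishing of two Mukai pairings, and this may be checked on a dense set. One pairing is unaffected by~\eqref{ansatz}; the other vanishes because a pull-back of a 2-form of square zero has square zero. Second, the generalized metric of a commuting pair is always nondegenerate, so if it is positive far from $E$, it is positive everywhere. All that remains is to see that $\pi^*\omega+G_t$ is symplectic, where $\omega$ is the symplectic form of $\JJ_-$ near $p$. This is done as in the K\"ahler case.

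Several ingredients are borrowed. The flow producing $G_t$ is a local version of Hitchin's construction on del Pezzo surfaces~\cite{H07}, which goes back to an observation of Joyce in~\cite{AGG}. Its use with a potential singular along $E$ is the idea of~\cite{CG11}. Deformations of the shape~\eqref{ansatz} were introduced by Gualtieri~\cite{G18} in terms of Dirac structures, and our first-order argument for nondegeneracy is a scalar form of the one in~\cite{vdLD}. From the literature we assume only the basic properties of spinors listed in Section~\ref{spin}, together with textbook complex geometry and topology.

In Section~\ref{spin} we describe the pair $\rho_\pm$ near $p$, and in Section~\ref{gcblow} we lift it to $\til M$. The form $G_t$ is constructed in Section~\ref{flow}, and the main result, Theorem~\ref{main}, is proved in Section~\ref{gkblow}. Nondegeneracy of $p$ is never used. As in~\cite{CG11}, the construction deforms both generalized complex structures. In \S\ref{fixed}, which is not needed for the main result, we show that the first can be kept equal to $\til\JJ_+$.

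\section{Spinor approach}\label{spin}

Let $H$ be the closed 3-form twisting the Courant bracket. The bundle $T\oplus T^*$ has the inner product $\ip{Y+\xi,Z+\eta}=\frac12(\xi(Z)+\eta(Y))$, and it acts on forms by $(Y+\xi)\cdot\rho=i_Y\rho+\xi\wedge\rho$. A generalized complex structure $\JJ$ is determined by the line of complex forms annihilated by its $+i$-eigenbundle $L$. We call a local generator $\rho$ of this line a \emph{spinor} for $\JJ$. On a 4-manifold, the Mukai pairing of even forms is
\[
  (\rho,\rho')=\rho_{(2)}\wedge\rho'_{(2)}-\rho_{(0)}\rho'_{(4)}-\rho_{(4)}\rho'_{(0)},
\]
where the subscripts denote degree. In particular $(e^C,e^{C'})=-\frac12(C-C')^2$ for 2-forms $C,C'$. The following facts are standard~\cite{Ch,G11}.
\begin{enumerate}
\item[(S1)] A nowhere vanishing even form $\rho$ is a spinor for a generalized complex structure if and only if it is \emph{pure} (its annihilator has rank four), \emph{integrable} ($d\rho+H\wedge\rho=\mathbf e\cdot\rho$ for a local complex section $\mathbf e$ of $T\oplus T^*$) and \emph{nondegenerate} ($(\rho,\ol\rho)\neq0$).
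\item[(S2)] The annihilators of two pure even forms meet in a space of even dimension, which is nonzero if and only if $(\rho,\rho')=0$.
\item[(S3)] Multiplication by $e^C$, for a complex 2-form $C$, preserves purity and the Mukai pairing. It preserves integrability if $H$ is replaced by $H-dC$. For real $C$ it is a $B$-field transformation, and takes generalized K\"ahler structures to generalized K\"ahler structures.
\item[(S4)] Where $\rho_{(0)}\neq0$, a spinor is a multiple of $e^{B-i\omega}$, with $B$ real, $dB=-H$ and $\omega$ symplectic. The points where $\rho_{(0)}=0$ are the complex points, and there $\JJ$ preserves $T^*$.
\end{enumerate}
A pair $(\JJ_+,\JJ_-)$ is \emph{generalized K\"ahler} when the two structures commute and the form $\GG=\ip{\JJ_+\,\cdot\,,\JJ_-\,\cdot\,}$ is positive-definite. The commutation criterion below is a variant of~\cite[Lemma 1]{H06}.

\begin{lemma}\label{crit}
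Two even generalized complex structures on a connected 4-manifold form a generalized K\"ahler pair if and only if
\begin{equation}\label{orth}
  (\rho_+,\rho_-)=0,\qquad(\rho_+,\ol\rho_-)=0
\end{equation}
everywhere, and $\GG$ is positive-definite at one point.
\end{lemma}
\begin{proof}
The structures commute exactly when
\[
  L_+=(L_+\cap L_-)\oplus(L_+\cap\ol L_-).
\]
For a generalized K\"ahler pair neither summand vanishes, since $\JJ_+=\pm\JJ_-$ would make $\GG$ indefinite. So~\eqref{orth} holds by (S2).

Conversely,~\eqref{orth} and (S2) give both summands dimension at least two. They meet only in zero, so they span $L_+$, and the structures commute. Then $\GG$ is symmetric and everywhere nondegenerate, so its signature is constant.
\end{proof}

From now on $(M,\JJ_+,\JJ_-)$ is a generalized K\"ahler 4-manifold of even type, and $p$ is a complex point of $\JJ_+$. The next lemma exhibits one of the holomorphic Poisson structures of~\cite{H06,G14}, namely $h\,\del_x\wedge\del_y$. In our setting it has a direct proof.

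\begin{lemma}\label{local}
There are complex coordinates $(x,y)$, identifying an arbitrarily small neighbourhood $U$ of $p$ with a ball centred at $p=0$, on which we may take
\begin{equation}\label{form}
  \rho_-=e^{B-i\omega},\qquad \rho_+=e^{B-i\omega}(h+dx\wedge dy),
\end{equation}
with $h$ holomorphic and $h(p)=0$. At $p$, the symplectic form $\omega$ is a positive $(1,1)$-form.
\end{lemma}
\begin{proof}
Since $\GG$ is definite, $\JJ_+$ and $\JJ_-$ cannot both preserve the isotropic space $T_p^*$. So $\rho_-=e^{B-i\omega}$ near $p$, by (S4). The form $e^{-B+i\omega}\rho_+$ is pure, and is integrable for $H=0$. Its pairing with $1$ is $(\rho_+,\rho_-)=0$, so it equals $h+\theta$ for a function $h$ and a 2-form $\theta$. Purity gives $\theta^2=0$. At $p$ we have $h=0$, and hence $\theta\wedge\ol\theta=(\rho_+,\ol\rho_+)\neq0$. Thus near $p$ the form $\theta$ spans the $(2,0)$-forms of an almost complex structure $I$.

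Integrability of $h+\theta$ reads
\[
  dh=i_Y\theta+h\xi,\qquad d\theta=\xi\wedge\theta
\]
for some $Y+\xi$. By the second equation $I$ is integrable, so after rescaling $\rho_+$ we have $\theta=dx\wedge dy$ in holomorphic coordinates. For the rescaled form, the second equation says that $\xi$ has type $(1,0)$, and the first then says that $h$ is holomorphic.

At $p$ we have $0=(\rho_+,\ol\rho_-)=(\theta,e^{2i\omega})=2i\omega\wedge\theta$, so $\omega_p$ has type $(1,1)$. After removing $B$, the two spinors at $p$ are therefore $\theta$ and $e^{-i\omega}$. For $Z\in T_pM$ they give $\JJ_+Z=-IZ$ and $\JJ_-Z=-i_Z\omega$, so $\omega(Z,IZ)=2\GG(Z,Z)>0$ when $Z\neq0$.
\end{proof}

\section{Generalized complex blow-up}\label{gcblow}

Let $\pi:\til M\to M$ be the blow-up of $p$ in the coordinates $(x,y)$, equipped with the 3-form $\pi^*H$. Write $\til U=\pi^{-1}(U)$, $\til B=\pi^*B$ and $\til\omega=\pi^*\omega$. The set $\til U$ is covered by two charts $(u,v)$, with $(x,y)=(uv,v)$ or $(x,y)=(v,uv)$, and in each of them $E=\{v=0\}$. Because $h(p)=0$, the function $k=\pm\pi^*h/v$ is holomorphic, and with the appropriate sign
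\[
  \pi^*(h+dx\wedge dy)=\pm v\,\kappa,\qquad \kappa=k+du\wedge dv .
\]
The form $\kappa$ is pure. It is integrable for $H=0$, because $dk$ is the contraction of $du\wedge dv$ with $k_v\del_u-k_u\del_v$. Hence
\begin{equation}\label{lift}
  \til\rho_+=e^{\til B-i\til\omega}\kappa,\qquad \til\rho_-=e^{\til B-i\til\omega}
\end{equation}
are pure and integrable, and away from $E$ they are spinors for $\JJ_\pm$. Moreover
\[
  (\til\rho_+,\ol{\til\rho}_+)=|v|^{-2}\,\pi^*(\rho_+,\ol\rho_+)
\]
vanishes nowhere, since the real Jacobian of $\pi$ is $|v|^2$. So $\JJ_+$ extends to a generalized complex structure $\til\JJ_+$ on $\til M$. The form $\til\rho_-$, in contrast, is degenerate along $E$.

In~\cite{CG09,CG11} the blow-up is performed in coordinates $(w,z)$ for which $\JJ_+$ is a $B$-field transform of the structure with spinor $w+dw\wedge dz$. The next lemma shows that this gives the same pair $(\til M,\til\JJ_+)$. It plays no part in the construction of the metric. Statements of this kind are proved in~\cite{CG11} with Malgrange's theorem, but the Dolbeault lemma suffices.

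\begin{lemma}\label{indep}
Let $(x',y')$ be smooth complex coordinates centred at $p$ such that
\[
  h'+dx'\wedge dy'=\lambda e^C(h+dx\wedge dy)
\]
for some functions $h',\lambda$ and some complex 2-form $C$. Then the identity of $M\setminus\{p\}$ extends to a diffeomorphism between the blow-ups in $(x,y)$ and in $(x',y')$.
\end{lemma}
\begin{proof}
In degree two we have $dx'\wedge dy'=\lambda(dx\wedge dy+hC)$, so $\lambda$ is nowhere zero. Wedging with $dx'$ gives $dx'\wedge dx\wedge dy=-h\,dx'\wedge C$. Thus $\delbar x'=h\beta$ for a smooth $(0,1)$-form $\beta$, where $\delbar$ refers to $(x,y)$. If $h\equiv0$ we take $\beta=0$; otherwise $h\,\delbar\beta=0$ forces $\delbar\beta=0$. So $\beta=\delbar s$ near $p$, and $x'-sh$ is holomorphic.

Both $x'-sh$ and $h$ are holomorphic and vanish at $p$, so $x'$ is a combination of $x,y$ with smooth coefficients. The same holds for $y'$. Hence $(x',y')^\top=A\,(x,y)^\top$ for a smooth complex matrix $A$, and $A(p)$ is invertible because it is the derivative of the change of coordinates. Near $E$, both blow-ups are subsets of $U\times\CC P^1$, and $(q,\ell)\mapsto(q,A(q)\ell)$ is the required diffeomorphism.
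\end{proof}

\section{Flow construction}\label{flow}

We now construct $G_t$, by the method of~\cite{H07}. Only the function $h$ is involved. Let $\omega_E=i\del\delbar\log(1+|u|^2)$ be the pull-back to $\til U$ of the Fubini--Study form of $E$.

\begin{prop}\label{G}
There is a smooth family $G_t$ of closed real 2-forms, defined for small $|t|$ and supported in a fixed compact subset of $\til U$, such that $G_0=0$, $\dot G_0=\omega_E$ near $E$, and
\begin{equation}\label{key}
  (\kappa,e^{-2iG_t})=0 .
\end{equation}
\end{prop}
\begin{proof}
Choose a real function $\chi$ with compact support in $U$ and equal to $1$ near $p$. In each chart put
\[
  \psi=\chi\log(|x|^2+|y|^2)-\log|v|^2 .
\]
This function is smooth, since it equals $\log(1+|u|^2)$ near $E$. The form $R=i\del\delbar\psi$ is independent of the chart, has compact support in $\til U$, and equals $\omega_E$ near $E$. If $h\equiv0$, then $G_t=tR$ satisfies~\eqref{key}, because $R$ has type $(1,1)$.

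Otherwise the open set $N=\{k\neq0\}$ is dense. On $N$, the closed form $\Omega$ and the function $f$ given by
\[
  \Omega=\frac{du\wedge dv}{k},\qquad f=\psi-\log|k|^2
\]
are independent of the chart, and $\kappa=ke^\Omega$. Define a real vector field $X$ on $N$ by $i_X\Omega=2\del f$, that is,
\[
  i_X(du\wedge dv)=2(k\,\del\psi-dk).
\]
This formula shows that $X$ extends smoothly to $\til U$. Wedging it with $dk$ gives $X(k)\,du\wedge dv=2k\,dk\wedge\del\psi$. So $X(k)$ is a smooth multiple of $k$, and the local flow $\varphi_t$ of $X$ preserves $N$.

Take relatively compact balls $U''\Subset U'\Subset U$ with $\operatorname{supp}\chi\subset U''$. For small $|t|$, the flow is defined on $\pi^{-1}(U')$, and $\varphi_t^*R$ is supported in $\pi^{-1}(U'')$. Set
\[
  G_t=\int_0^t\varphi_s^*R\,ds ,
\]
extended by zero. Cartan's formula gives $\LL_X\Omega=2\delbar\del f=2iR$, and therefore
\[
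  \Omega+2iG_t=\varphi_t^*\Omega\qquad\text{on }N\cap\pi^{-1}(U').
\]
On this set $(\kappa,e^{-2iG_t})=-\frac k2(\Omega+2iG_t)^2=-\frac k2\varphi_t^*(\Omega^2)=0$. By density~\eqref{key} holds on $\pi^{-1}(U')$, and elsewhere $G_t=0$.
\end{proof}

\section{Generalized K\"ahler blow-up}\label{gkblow}

We deform the pair~\eqref{lift} so as to preserve~\eqref{orth} (\S\ref{deform}), and then check that the deformation removes the degeneracy along $E$ (\S\ref{pos}).

\subsection{Deformation of the spinors}\label{deform}

On $\til U$, let $\rho_\pm^t=e^{\pm iG_t}\til\rho_\pm$, as in~\eqref{ansatz}. These forms are pure and integrable by (S3), and they agree with $\til\rho_\pm$ outside a compact subset of $\til U$. Invariance of the pairing gives
\begin{equation}\label{pairs}
  (\rho_+^t,\rho_-^t)=(\kappa,e^{-2iG_t})=0,\qquad
  (\rho_+^t,\ol{\rho}{}_-^t)=(\til\rho_+,\ol{\til\rho}_-)=0 .
\end{equation}
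The first pairing vanishes by Proposition~\ref{G}. The second vanishes away from $E$ by Lemma~\ref{crit}, and hence everywhere.

\subsection{Positivity}\label{pos}

\begin{theorem}\label{main}
Let $(M,\JJ_+,\JJ_-)$ be a generalized K\"ahler 4-manifold of even type, let $\til M$ be its blow-up at a complex point $p$ of $\JJ_+$, and let $V$ be any neighbourhood of the exceptional divisor. Choose $U$ with $\til U\subset V$. For all sufficiently small $t>0$, the forms $\rho_\pm^t$ define a generalized K\"ahler structure $(\JJ_+^t,\JJ_-^t)$ on $\til M$. Outside $V$, this structure, and in particular its metric, coincides with the original one.
\end{theorem}
\begin{proof}
The form $\rho_+^0=\til\rho_+$ is nondegenerate, so by compactness of the support $\rho_+^t$ is nondegenerate for small $t$.

The form $\rho_-^t$ is nondegenerate where $(\til\omega+G_t)^2\neq0$. Write $(\til\omega+G_t)^2=a_t\mu$, with $\mu$ a volume form for the complex orientation of $\til U$. Since $\omega$ is symplectic on $U$ and positive at $p$, we have $a_0>0$ away from $E$ and $a_0=0$ on $E$. At points of $E$, the map $d\pi$ kills $\del_u$ but not $\del_v$, so $\til\omega=c\,i\,dv\wedge d\ol v$ with $c>0$. As $\dot G_0$ restricts to a positive area form on $E$,
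\[
  \dot a_0\,\mu=2\,\til\omega\wedge\dot G_0>0\qquad\text{along }E .
\]
Hence there is an open neighbourhood $W$ of $E$ on which $\dot a_t>0$ for all small $t$. On $W$ we get $a_t>a_0\geq0$ for small $t>0$. Outside $W$ we have $a_0>0$, and $a_t$ differs from $a_0$ only on a fixed compact set. So $a_t>0$ throughout $\til U$ for small $t>0$.

By (S1), the forms $\rho_\pm^t$ now define generalized complex structures on the connected manifold $\til U$. They satisfy~\eqref{pairs}, and outside a compact subset they are the original structures, for which $\GG$ is positive-definite. By Lemma~\ref{crit} they form a generalized K\"ahler pair, which we extend to $\til M$ by $(\JJ_+,\JJ_-)$.
\end{proof}

\begin{remark}\label{biherm}
The description of the two complex structures given in~\cite{CG11} also follows. The first two paragraphs of the proof of Lemma~\ref{local} apply equally with $\ol\rho_-$ in place of $\rho_-$. They give coordinates $(x',y')$ centred at $p$ in which, up to scale,
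\begin{equation}\label{second}
  \rho_+=e^{B+i\omega}(h'+dx'\wedge dy'),
\end{equation}
with $h'$ holomorphic and $h'(p)=0$. By Lemma~\ref{indep} these coordinates define the same blow-up.

Up to an overall sign convention, the $(0,1)$-vectors of the bi-Hermitian pair $I_+,I_-$ are the projections to $T\otimes\CC$ of $L_+\cap L_-$ and $L_+\cap\ol L_-$; see~\cite{G14}. On $M$ these are the kernels of $dx\wedge dy$ and $dx'\wedge dy'$. Our deformation multiplies $\til\rho_+$ and $\ol{\til\rho}_-$ by the same factor, so it does not change the second projection away from $E$. Thus $I_-^t$ is the ordinary blow-up of $I_-$. The first projection becomes the kernel of $du\wedge dv+2ikG_t$, so $I_+^t$ is a deformation of the ordinary blow-up of $I_+$.
\end{remark}

\subsection{Keeping the generalized complex blow-up fixed}\label{fixed}

The structure $\JJ_+^t$ tends to $\til\JJ_+$ as $t\to0$. We can arrange equality by running a second flow and applying Moser's argument (for which see also~\cite{St}).

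\begin{prop}\label{exact}
The generalized K\"ahler structure in Theorem~\ref{main} may be replaced by one of the form $(\til\JJ_+,\til\JJ_-)$, still equal to the original outside $V$.
\end{prop}
\begin{proof}
We work on $\til U$ and remove $\til B$, so that $H=0$. Apply Proposition~\ref{G} to the coordinates in~\eqref{second}, on a ball inside $U$, and change the signs of both the time and the form. This gives a family $G'_t$ with $(\kappa',e^{2iG'_t})=0$ and $\dot G'_0=R'$, where primes denote the objects built from $(x',y',h')$. The two coordinate systems induce the same complex structure on $T_pM$, so $R$ and $R'$ both restrict to positive area forms on $E$, of total area $2\pi$. Put
\[
  \varrho_+^t=e^{i(G_t-G'_t)}\til\rho_+,\qquad \varrho_-^t=e^{-i(G_t+G'_t)}\til\rho_- .
\]
Then $(\varrho_+^t,\varrho_-^t)=(\kappa,e^{-2iG_t})=0$. Likewise $(\varrho_+^t,\ol\varrho{}_-^t)=(\til\rho_+,e^{2iG'_t}\ol{\til\rho}_-)$ vanishes, since on the support of $G'_t$ it is a multiple of $(\kappa',e^{2iG'_t})$. The proof of Theorem~\ref{main}, with $G_t+G'_t$ in the definition of $a_t$, shows that this pair is generalized K\"ahler for small $t>0$.

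Integration over $E$ identifies $H_c^2(\til U,\RR)$ with $\RR$, so $R-R'$ has a compactly supported primitive. So does $\dot G_t-R=d\int_0^t\varphi_s^*(i_XR)\,ds$ (which is zero if $h\equiv0$), and similarly $\dot G'_t-R'$. Hence $\dot G_t-\dot G'_t=d\alpha_t$ for a smooth family of real 1-forms supported in a fixed compact subset of $\til U$.

Write $\varrho_t=\varrho_+^t$, so that $\dot\varrho_t=i\,d\alpha_t\wedge\varrho_t$. Let $\JJ_t$ be the structure it defines, and let $\JJ_t\alpha_t=Y_t+\eta_t$. The section $l=Y_t+\eta_t+i\alpha_t$ lies in the $+i$-eigenbundle of $\JJ_t$, so it annihilates $\varrho_t$. With $d\varrho_t=\mathbf e\cdot\varrho_t$, we obtain
\[
  \LL_{Y_t}\varrho_t+d\eta_t\wedge\varrho_t+\dot\varrho_t
  =d(l\cdot\varrho_t)+l\cdot d\varrho_t=2\ip{l,\mathbf e}\varrho_t .
\]
Let $\tau_t$ be the flow of $Y_t$, and let $b_t=\int_0^t\tau_s^*d\eta_s\,ds$. The last identity says that the line spanned by $e^{b_t}\tau_t^*\varrho_t$ is independent of $t$, so it is the line of $\til\JJ_+$. Both $\tau_t$ and the closed real form $b_t$ are compactly supported in $\til U$. Applying $e^{b_t}\tau_t^*$ to the pair $\varrho_\pm^t$, and restoring $\til B$, gives the required structure.
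\end{proof}

\section{Examples}

\begin{example}[K\"ahler surfaces]
For a K\"ahler surface we have $h\equiv0$ and $G_t=tR$. Since $R$ has type $(1,1)$, the spinor $\rho_+^t=du\wedge dv$ does not move, and Theorem~\ref{main} produces the classical K\"ahler form $\pi^*\omega+tR$.
\end{example}

\begin{example}[Nondegenerate points]
If $p$ is nondegenerate, then $dh\neq0$ at $p$, and we may choose the coordinates in Lemma~\ref{local} so that $h=x$. In the chart $(x,y)=(uv,v)$ we then have $k=u$, and near $E$ the flow is
\[
  \varphi_t(u,v)=\Big(u,\ v+\frac{2t}{1+|u|^2}\Big).
\]
It preserves $\omega_E$, so $G_t=t\omega_E$ on a neighbourhood of $E$ for small $t$. There the symplectic form of $\JJ_-^t$ is $\pi^*\omega+t\omega_E$, exactly as in the K\"ahler case. The nonlinearity of~\eqref{key} is felt only where this form is cut off.
\end{example}

\end{document}
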